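\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\partial}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ug}{\mathcal{U}^{\geq}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\AM}{\mathcal{AM}}
\newcommand{\Sp}{\operatorname{Sp}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The $\mathcal{F}$-functional calculus in even dimension]
{\bf The $\mathcal{F}$-functional calculus in even dimension\\ and the inverse Fueter-Sce-Qian theorem}
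\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Fueter-Sce-Qian theorem turns slice monogenic functions on $\rr^{n+1}$ into monogenic ones by means of the power $(n-1)/2$ of the Laplacian. Its integral form gives the $\F$-functional calculus on the $S$-spectrum, which has been available only for $n$ odd, when this power is a differential operator. We construct the calculus for $n$ even. We first show that, in every dimension, the Fueter-Sce-Qian map normalized at a base point is an isomorphism from slice monogenic onto axially monogenic functions, with an explicit inverse. This holds on every axially symmetric domain whose section by the upper half plane is simply connected, and for $n$ even this condition is necessary. We then define the $\F$-resolvent operators and prove the agreement with the monogenic functional calculus, a resolvent equation, a product rule and the formula for the Riesz projectors. In contrast with the odd case, no product rule with finitely many terms exists.
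\end{abstract}

\maketitle

\noindent AMS Classification: 47A10, 47A60, 30G35.

\section{\bf Introduction}

The Fueter-Sce-Qian theorem \cite{Sce,Qian} leads from holomorphic functions of one variable to monogenic functions on $\rr^{n+1}$ in two steps, and each step has its own spectral theory.

\medskip
Step (A) rotates a holomorphic function around the real axis and produces a slice monogenic function. The Cauchy formula for these functions is the basis of the $S$-functional calculus and of the spectral theory on the $S$-spectrum, see \cite{CSSt}.

\medskip
Step (B) applies $(-\Delta)^h$, where $h=(n-1)/2$ is the Sce exponent, and produces an axially monogenic function. Monogenic functions have a different Cauchy formula, which gives the monogenic functional calculus, see \cite{MP,Jef}.

\medskip
The $\F$-functional calculus of Colombo, Sabadini and Sommen \cite{CSS} joins the two theories. It computes a monogenic function of commuting operators by a line integral around the $S$-spectrum. It was developed in \cite{CG}, its resolvent equation and Riesz projectors were obtained by Colombo, De Martino and Sabadini \cite{CDS}, and its general product rule is in \cite{CDP}. The factorizations of Step (B) give the fine structures on the $S$-spectrum \cite{CDPS,CDP,CDP2,CDM}, and Step (B) was inverted in \cite{CSS2,CPSS}. All these results are for $n$ odd. The even case, which includes the three-dimensional space ($n=2$), is singled out in the introduction of \cite{CDP} as one that calls for other methods.

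\medskip
For $n$ even the known results concern functions. Qian \cite{Qian} defined Step (B) on negative powers by a Fourier multiplier and on positive powers by Kelvin inversion. Fueter primitives in the sense of Fourier multipliers are studied in \cite{DKQS,DQ}, and the link with the generalized Cauchy-Kovalevskaya extension in \cite{DDG}. The image of the slice Cauchy kernel was computed in \cite{CDQS}. Fractional Laplacians of principal parts of Laurent series are treated in \cite{CDD,HSX1}. Most recently, Huo, Sabadini and Xu \cite{HSX2}, working in the wider setting of partial-slice functions, used Taylor and Laurent series to obtain an isomorphism between slice monogenic and axially monogenic functions on balls and spherical shells, in all dimensions.

Spectral theory needs domains that can follow the shape of a spectrum, and a kernel that can be integrated along their boundary. To our knowledge no $\F$-functional calculus has been defined for $n$ even. The goal of this paper is to construct it and to determine the domains on which this is possible.

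\medskip
We fix some notation. Let $n\geq 2$ and let $\rr_n$ be the real Clifford algebra with generators $e_1,\dots,e_n$, where $e_je_k+e_ke_j=-2\delta_{jk}$. Points of $\rr^{n+1}$ are paravectors $x=x_0+\underline{x}$, and we write $\bar x=x_0-\underline x$ and $z_x=x_0+i|\underline x|\in\cc$. The complex unit $i$ commutes with $\rr_n$. For $s\in\cc$ we set
$$
Q_s(x)=s^2-2x_0s+|x|^2=(s-z_x)(s-\bar z_x),\qquad S^{-1}(s,x)=\frac{s-\bar x}{Q_s(x)}=(s-x)^{-1},
$$
and also $Q_s(y)=(s-y)(s-\bar y)$ for $y\in\cc$. Finally,
\begin{equation}\label{gamma}
\gamma_n=2^{n-1}\,\Gamma\Big(\frac{n+1}{2}\Big)^2 .
\end{equation}
Since we work with $-\Delta$, this constant differs from the one in \cite{CDS} by the factor $(-1)^h$.

\subsection{The $\F$-resolvent equation for $n$ odd}
Let $T$ be a paravector operator with commuting components. For $n$ odd its $\F$-resolvent operator is $\F_n(s,T)=\gamma_nS^{-1}(s,T)Q_s(T)^{-h}$. In our notation, with $Q_s=Q_s(T)$, the resolvent equation of \cite{CDS} reads
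\begin{equation}\label{odd}
\frac{\F_n(s,T)-\F_n(\zeta,T)}{\zeta-s}
=\gamma_n\sum_{k=0}^{h}S^{-1}(s,T)S^{-1}(\zeta,T)Q_s^{k-h}Q_\zeta^{-k}
+\gamma_n\sum_{k=0}^{h-1}Q_s^{k-h}Q_\zeta^{-k-1}.
\end{equation}
The idea behind it is to multiply the $S$-resolvent equation by powers of $Q_s$ and $Q_\zeta$ chosen so that the resulting identities telescope. The Riesz projectors are then obtained because the first $n-1$ moments of $\F_n(s,T)$ vanish. We borrow both ideas.

\subsection{The $\F$-kernel for $n$ even}
When $h$ is not an integer three difficulties appear.
\begin{itemize}
\item[(I)] The operator $(-\Delta)^h$ is not local, so it does not act on functions given only near a spectrum.
\item[(II)] The kernel $S^{-1}(s,x)Q_s(x)^{-h}$ branches at $z_x$ and $\bar z_x$. Every curve around $z_x$ crosses the cut of the principal power.
\item[(III)] The telescoping changes the exponent by one unit at a time, so it never reaches zero.
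\end{itemize}
We deal with (I) and (II) by fixing a base point $p$ and replacing $Q_s(x)^{-h}$ with
\begin{equation}\label{idea}
\Big(\frac{Q_s(p)}{Q_s(x)}\Big)^h=e^{hL(s,x)},\qquad
L(s,x)=\int_p^{z_x}\Big(\frac{dy}{s-y}+\frac{d\bar y}{s-\bar y}\Big).
\end{equation}
For (III), the main observation is that the resolvent identity, multiplied by $(Q_s/Q_\zeta)^h$, gives an exact differential for every real $h$. It therefore telescopes along a path, and this inverts Step (B).

\medskip
Two further ingredients are classical. Powers of $(s-z)(s-\bar z)$ are standard kernels for generalized axially symmetric potentials \cite{Hen,Pl}. In particular, Gryshchuk and Plaksa \cite{GP} obtained a one-to-one correspondence between holomorphic functions and certain classes of such potentials on bounded simply connected plane domains symmetric about the axis. Base points occur in the Riemann-Liouville integral and in Vekua's theory \cite{Vek}, which parametrizes solutions by holomorphic functions on simply connected domains away from the axis. Our formulas cover both situations at once, as well as domains that meet the axis in several intervals.

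\subsection{Outline of the main results}
We call an axially symmetric open set $U$ \emph{admissible} if every component of its section by the open upper half plane is simply connected. After the preliminaries in Section \ref{Prel}, we define in Section \ref{Kernel}
$$
\Phi_p\phi(x)=\frac{\gamma_n}{2\pi i}\int_C S^{-1}(s,x)\,e^{hL(s,x)}\phi(s)\,ds
$$
for slice monogenic $\phi$ on an admissible set. For $n$ odd this is $(-\Delta)^h$ applied to $Q_s(p)^h\phi(s)$. For $n$ even and $p$ real it extends Qian's map, applied to $(x-p)^{n-1}\phi(x)$.

In Section \ref{Inverse} we prove that $\Phi_p$ is an isomorphism onto the axially monogenic functions and we give its inverse as a line integral (Theorem \ref{inv}). For $n$ even, admissibility is necessary, and Qian's map itself has no continuous extension to a domain that avoids the real axis (Theorem \ref{sharp}).

In Section \ref{Calculus} we define the $\F$-functional calculus for bounded paravector operators whose components commute and have real spectra. It reproduces the monogenic functional calculus of every axially monogenic function on an admissible neighbourhood of the $S$-spectrum (Theorem \ref{calc}).

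Section \ref{Product} contains the fine structure, the resolvent equation and the product rule for $n$ even. The product rule always holds with an exact remainder, and it is a convergent series when one factor extends to a large enough ball (Theorem \ref{prod}). The Riesz projectors are obtained in Section \ref{Riesz}. The Appendix contains the plane topology that we need.

\section{\bf Preliminary material}\label{Prel}

Let $\cc_n=\rr_n\otimes\cc$ and put $(a+ib)^*=a-ib$ for $a,b\in\rr_n$. Let $\mathbb S$ be the sphere of unit vectors $\underline x$, and let $[x]=\{x_0+J|\underline x| : J\in\mathbb S\}$. A set is axially symmetric if it is a union of sets $[x]$. To an axially symmetric open set $U$ we associate
$$
\U=\{u+iv : u+e_1v\in U\},\qquad \U^+=\U\cap\{\Im s>0\},\qquad \Ug=\U\cap\{\Im s\geq0\}.
$$
The components of $U$, of $\Ug$ and of $\U^+$ correspond to one another. We write $D=\pp_{x_0}+\sum_je_j\pp_{x_j}$ and $\overline D=\pp_{x_0}-\sum_je_j\pp_{x_j}$, so that $\Delta=\overline DD=D\overline D$.

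\begin{definition}
A function $w:U\to\rr_n$ is \emph{axial} if $w(u+Jv)=A(u,v)+JB(u,v)$ for all $J\in\mathbb S$, where $A$ is even and $B$ is odd in $v$. Its \emph{stem} is $W=A+iB:\U\to\cc_n$. The function is \emph{slice monogenic} if $W$ is holomorphic, and \emph{intrinsic} if in addition $W$ is complex-valued. It is \emph{axially monogenic} if it is $C^1$ and $Dw=0$. These three classes are denoted by $\SH(U)$, $\mathcal N(U)$ and $\AM(U)$.
\end{definition}

They are Fr\'echet spaces under locally uniform convergence. We treat only left functions, and we use the same letter for a slice monogenic function and its stem. The stem of $w\in\AM(U)$ is real analytic, and for $v\neq0$ the equation $Dw=0$ becomes
\begin{equation}\label{vekua}
\pp_uA-\pp_vB=\frac{n-1}{v}B,\qquad \pp_uB+\pp_vA=0 .
\end{equation}
With $y=u+iv$ this gives
\begin{equation}\label{vekua2}
\pp_{\bar y}W=\pp_y(W^*)=h\,\frac{W-W^*}{y-\bar y}.
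\end{equation}
The Cauchy formula for $f\in\SH(U)$ is
\begin{equation}\label{cauchy}
f(x)=\frac1{2\pi i}\int_CS^{-1}(s,x)f(s)\,ds,
\end{equation}
where $C$ is a cycle in $\U$ of index $1$ at $z_x,\bar z_x$ and of index $0$ outside $\U$.

\begin{remark}
We write all integrals in terms of stems. If $k$ is right and $f$ is left slice monogenic, the customary integral $\frac1{2\pi}\int k(s)\,ds_J\,f(s)$ over a symmetric contour in $\rr+J\rr$ equals $\frac1{2\pi i}\int k(s)f(s)\,ds$. Indeed, the terms that are odd in $J$, respectively in $i$, cancel between conjugate points, and the other terms coincide.
\end{remark}

We need the following known formulas, see \cite{CSS,CDQS}. Put $c_0=1$ and
\begin{equation}\label{ck}
c_{k+1}=4(k+1)(h-k)\,c_k,\qquad k\geq0 .
\end{equation}
For $n$ odd we have $c_h=\gamma_n$. For $n$ even no $c_k$ vanishes.

\begin{lemma}\label{deriv}
For $\nu\in\rr$ and every local branch of $Q^{-\nu}=Q_s(x)^{-\nu}$ we have
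$$
D\big[(s-\bar x)Q^{-\nu}\big]=(2\nu-n-1)Q^{-\nu},\qquad
\overline D\,Q^{-\nu}=2\nu(s-\bar x)Q^{-\nu-1}.
$$
In particular $(-\Delta)^kS^{-1}=c_kS^{-1}Q^{-k}$ and $D(-\Delta)^kS^{-1}=-2(h-k)c_kQ^{-k-1}$ for integers $k\geq0$.
\end{lemma}

\begin{proof}
Use $D(s-\bar x)=-(n+1)$, $DQ=-2(s-x)$, $\overline DQ=-2(s-\bar x)$ and $(s-x)(s-\bar x)=Q$. The last assertion follows by induction.
\end{proof}

Throughout the paper $V$ is a real Banach space and $T=T_0+e_1T_1+\dots+e_nT_n$ acts on $V\otimes\rr_n$. We assume that the $T_j\in\mathcal B(V)$ \emph{commute and have real spectra}. We put
$$
Q_s(T)=s^2-2sT_0+\sum_{j=0}^nT_j^2,\qquad S^{-1}(s,T)=(s-\overline T)Q_s(T)^{-1}.
$$
Let $\mathcal A$ be the bicommutant of the $T_j$ on the complexification of $V$. It is a commutative, inverse closed Banach algebra. As $\chi$ runs through its characters, the points $(\chi(T_0),\dots,\chi(T_n))$ form a compact set $\Sp(T)\subset\rr^{n+1}$. The operator $Q_s(T)$ is invertible exactly when $Q_s$ has no zero on $\Sp(T)$. Hence the $S$-spectrum, which for commuting components coincides with the $\F$-spectrum \cite{CSSt}, is
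$$
\sigma_S(T)=\bigcup_{x\in\Sp(T)}[x].
$$
We write $Z(T)=\{z_x : x\in\Sp(T)\}$ for its section by the closed upper half plane.

\begin{theorem}[Holomorphic functional calculus, see {\cite[Ch.~III]{Gam}}]\label{hol}
There is a unital homomorphism $g\mapsto g(T)$ from the germs of holomorphic functions at $\Sp(T)\subset\cc^{n+1}$ into $\mathcal A$ that maps $x_j$ to $T_j$. It is continuous for uniform convergence on any fixed neighbourhood of $\Sp(T)$ in $\cc^{n+1}$.
\end{theorem}

We apply it componentwise to $\cc_n$-valued real analytic functions defined near $\Sp(T)$ in $\rr^{n+1}$. Real functions give real operators, by the Oka-Weil theorem. By continuity, evaluation at $T$ commutes with integration over a compact set of parameters, provided the integrand is continuous and is holomorphic in $x$ on a fixed complex neighbourhood of $\Sp(T)$. For instance, \eqref{cauchy} shows that for $f\in\SH(U)$ the operator $f(T)$ is the one given by the $S$-functional calculus.

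\section{\bf The $\F$-kernel and the Fueter-Sce-Qian theorem in integral form}\label{Kernel}

\begin{definition}[Admissible sets]
An axially symmetric open set $U$, with components $U_j$, is \emph{admissible} if every $\U_j^+$ is simply connected. A \emph{system of base points} $p$ is a choice of one point $p_j\in\Ug_j$ for each $j$.
\end{definition}

Balls and spherical shells with real centre are admissible, and so is a thin tube around a sphere $[x]$. An admissible set may be unbounded and may meet the real axis in any number of intervals.

For a polygonal path $c$ from $p$ to $z$ in the closed upper half plane, and for $s\notin c\cup\bar c$, put
\begin{equation}\label{Lc}
L_c(s)=\int_c\Big(\frac{dy}{s-y}+\frac{d\bar y}{s-\bar y}\Big).
\end{equation}
This function is holomorphic, vanishes at infinity, and satisfies
\begin{equation}\label{expL}
e^{L_c(s)}=\frac{Q_s(p)}{Q_s(z)},\qquad L_c(\bar s)=\overline{L_c(s)}.
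\end{equation}
The next lemma is proved in the Appendix.

\begin{lemma}\label{log}
Let $U$ be admissible, with base points $p$, and let $K\subset U$ be compact. There are an axially symmetric open set $U'$ with $K\subset U'\subset U$, a compact set $\Sigma\subset\U$ invariant under conjugation, and a function $L(s,x)=L(s,z_x)$ on $(\cc\setminus\Sigma)\times U'$ such that:
\begin{enumerate}[(a)]
\item for $x\in U'\cap U_j$ we have $L(\cdot,x)=L_c$, where $c$ is a polygon from $p_j$ to $z_x$ in $\Sigma\cap\Ug_j$, and $L(\cdot,x)=0$ if $z_x=p_j$;
\item $L$ extends holomorphically to a neighbourhood of $(\cc\setminus\Sigma)\times U'$ in $\cc\times\cc^{n+1}$.
\end{enumerate}
Moreover, if two polygons $c,c'$ in $\Ug$ have the same endpoints, then $L_c=L_{c'}$ outside a compact subset of $\U$.
\end{lemma}

We say that a cycle $C$ \emph{surrounds} a compact set $\Sigma\subset\U$ if it is a finite sum of cycles $C_j$ in $\U_j\setminus\Sigma$, where $C_j$ has index $1$ on $\Sigma\cap\U_j$ and index $0$ outside $\U_j$. If $k$ is holomorphic outside $\Sigma$, then $\frac1{2\pi i}\int_Ck\,ds$ is the coefficient of $s^{-1}$ in its expansion at infinity. If also $k(\infty)=0$, then
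\begin{equation}\label{ext}
\frac1{2\pi i}\int_C\frac{k(s)}{\zeta-s}\,ds=k(\zeta),\qquad\zeta\notin\U .
\end{equation}

\begin{definition}[The $\F$-kernel with base points]\label{defPhi}
In the situation of Lemma \ref{log} let $C$ surround $\Sigma$. For $x\in U'$ and $\phi\in\SH(U)$ we define
$$
\F_p(s,x)=\gamma_nS^{-1}(s,x)e^{hL(s,x)},\qquad
\Phi_p\phi(x)=\frac1{2\pi i}\int_C\F_p(s,x)\phi(s)\,ds .
$$
\end{definition}

By the last part of Lemma \ref{log} and Cauchy's theorem, $\Phi_p\phi(x)$ does not depend on $K$, $\Sigma$ or $C$. So $\Phi_p\phi$ is defined on all of $U$. For $x\in U_j$ the kernel is holomorphic outside $\Sigma\cap\U_j$, and only $C_j$ contributes.

\begin{theorem}[The Fueter-Sce-Qian theorem in integral form]\label{direct}
Let $n\geq2$ and let $U$ be admissible. Then $\Phi_p$ is a continuous right linear map from $\SH(U)$ to $\AM(U)$. The stem $W$ of $\Phi_p\phi$ satisfies, for $y\in\Ug$,
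\begin{equation}\label{stem}
W(y)=\frac{\gamma_n}{2\pi i}\int_C\frac{e^{hL(s,y)}}{s-y}\phi(s)\,ds,\qquad
W(y)^*=\frac{\gamma_n}{2\pi i}\int_C\frac{e^{hL(s,y)}}{s-\bar y}\phi(s)\,ds .
\end{equation}
If $n$ is odd, then $\Phi_p\phi=(-\Delta)^hf$, where $f(s)=Q_s(p_j)^h\phi(s)$ on $\U_j$.
\end{theorem}

\begin{proof}
For $x=u+Jv$ with $v\geq0$ we have $s-\bar x=(s-u)+Jv$. Thus $\Phi_p\phi(x)=A+JB$, where
$$
A=\frac{\gamma_n}{2\pi i}\int_C\frac{(s-u)\,e^{hL(s,y)}}{Q_s(y)}\phi(s)\,ds,\qquad
B=\frac{\gamma_n}{2\pi i}\int_C\frac{v\,e^{hL(s,y)}}{Q_s(y)}\phi(s)\,ds
$$
and $y=u+iv$. Both integrands satisfy $k(\bar s)=k(s)^*$, and the conjugate of $C$ with reversed orientation also surrounds $\Sigma$. Hence $A$ and $B$ are $\rr_n$-valued. So $\Phi_p\phi$ is axial, and forming $A\pm iB$ gives \eqref{stem}.

As a function of $x$, the kernel is locally a constant multiple of a branch of $(s-\bar x)Q_s(x)^{-(n+1)/2}$. It is monogenic by Lemma \ref{deriv}, and so is $\Phi_p\phi$. Continuity holds because one cycle serves for all $x\in K$. For $n$ odd we have $e^{hL}=Q_s(p_j)^hQ_s(x)^{-h}$, and the last assertion follows from \eqref{cauchy} and Lemma \ref{deriv}.
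\end{proof}

When the base points are real we recover the usual shape of the $\F$-kernel.

\begin{definition}[The $\F$-kernel for real base points]\label{defreal}
Suppose that all $p_j$ are real. For $x\in U_j$ and $f\in\SH(U)$ we set
$$
\F_n(s,x)=(s-p_j)^{1-n}\F_p(s,x),\qquad
\breve f(x)=\frac1{2\pi i}\int_C\F_n(s,x)f(s)\,ds .
$$
\end{definition}

Thus $\F_n(s,x)$ is a single-valued branch of $\gamma_n(s-\bar x)Q_s(x)^{-(n+1)/2}$ outside $\Sigma$. Define the polynomials $P^{(k)}$ by
\begin{equation}\label{gen}
\frac{1-t\bar x}{|1-tx|^{n+1}}=\sum_{k=0}^\infty P^{(k)}(x)\,t^k
\end{equation}
for small real $t$. With $E(x)=\bar x|x|^{-n-1}$, the left side is $E(x)E(x^{-1}-t)$. So $P^{(k)}$ is the Kelvin transform of $(-1)^k\pp_{x_0}^kE/k!$. Up to normalization, it is the monomial that Qian \cite{Qian} assigns to $x^{n-1+k}$.

\begin{proposition}[Series expansion and agreement with Qian's map]\label{qian}
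Let $U$ be admissible with real base points.
\begin{enumerate}[(a)]
\item For large $|s|$ we have $\F_n(s,x)=\gamma_n\sum_{k\geq0}P^{(k)}(x)s^{-n-k}$.
\item If $f(x)=x^m$, then $\breve f=0$ for $0\leq m\leq n-2$, and $\breve f=\gamma_nP^{(m-n+1)}$ for $m\geq n-1$.
\item Let $U$ be connected, let $t>p$ be a real point outside $U$, and let $f(x)=(t-x)^{-1}$. Then $\breve f(x)=\gamma_n(t-\bar x)|t-x|^{-n-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{expL}, the function $(s-p_j)^{1-n}e^{hL(s,x)}$ has square $Q_s(x)^{1-n}$, and it is asymptotic to $s^{1-n}$. So for large $|s|$
$$
\F_n(s,x)=\gamma_ns^{-n}(1-\bar xs^{-1})\big(1-2x_0s^{-1}+|x|^2s^{-2}\big)^{-(n+1)/2}
$$
with the principal power, and (a) follows from \eqref{gen}. The coefficient of $s^{-1}$ in $\F_n(s,x)s^m$ gives (b). In (c), formula \eqref{ext} gives $\breve f(x)=\F_n(t,x)$. Since $L(t,x)$ is real, we have $e^{hL(t,x)}=(t-p)^{n-1}|t-x|^{1-n}$.
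\end{proof}

\begin{remark}
The function in (c) is $(-\Delta)^hf$ in the sense of tempered distributions \cite{CDQS,HSX1}. If $\U$ is connected and simply connected, polynomials are dense in $\SH(U)$, so $f\mapsto\breve f$ is the only continuous extension of Qian's map on polynomials. On a ball centred at $p=0$ we get $\Phi_0x^k=\gamma_nP^{(k)}$. Up to normalization, this is the correspondence of Kelvin bases on which \cite{HSX2} rests.
\end{remark}

\section{\bf The inverse Fueter-Sce-Qian theorem}\label{Inverse}

Since $\Phi_p$ acts separately on each component, in this section we take $U$ connected, with one base point $p$. When $y$ moves along a polygon that starts at $p$, we write $L(s,y)$ for the integral \eqref{Lc} over the part of the polygon from $p$ to $y$.

\subsection{The resolvent equation in differential form}
The following identity takes the place of the finite telescoping sum \eqref{odd}.

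\begin{lemma}\label{diffres}
Along a polygon that avoids $s,\bar s,\zeta,\bar\zeta$ we have
$$
d_y\,e^{h(L(\zeta,y)-L(s,y))}
=h(s-\zeta)\,e^{h(L(\zeta,y)-L(s,y))}
\Big(\frac{dy}{(s-y)(\zeta-y)}+\frac{d\bar y}{(s-\bar y)(\zeta-\bar y)}\Big).
$$
\end{lemma}

\begin{proof}
Differentiate using \eqref{Lc}, and apply the resolvent identity
$$
\frac1{\zeta-y}-\frac1{s-y}=\frac{s-\zeta}{(s-y)(\zeta-y)}
$$
at $y$ and at $\bar y$.
\end{proof}

Comparing Lemma \ref{diffres} with \eqref{stem}, we are led to attach to $w\in\AM(U)$, with stem $W$, the form
\begin{equation}\label{form}
\omega_s=e^{-hL(s,y)}\Big(\frac{W(y)}{s-y}\,dy+\frac{W(y)^*}{s-\bar y}\,d\bar y\Big).
\end{equation}

\begin{lemma}\label{closed}
Every local branch of $\omega_s$ on $\U\setminus\{s,\bar s\}$ is closed.
\end{lemma}

\begin{proof}
Up to a factor independent of $y$, the function $e^{-hL}$ is a branch of $Q^h=Q_s(y)^h$. For nonreal $y$, equation \eqref{vekua2} gives
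$$
\pp_{\bar y}\frac{Q^hW}{s-y}=\frac{hQ^h}{s-y}\Big(\frac{W-W^*}{y-\bar y}-\frac{W}{s-\bar y}\Big),\qquad
\pp_y\frac{Q^hW^*}{s-\bar y}=\frac{hQ^h}{s-\bar y}\Big(\frac{W-W^*}{y-\bar y}-\frac{W^*}{s-y}\Big).
$$
Both expressions equal $hQ^{h-1}\big[(s-y)W-(s-\bar y)W^*\big]/(y-\bar y)$. At real points the claim follows by continuity.
\end{proof}

\subsection{The inverse map}
Let $s\in\Ug\setminus\{p\}$. An \emph{access path} to $s$ is a polygon $c$ in $\Ug$ from $p$ to $s$ that meets $s$ only at its end. We define
\begin{equation}\label{Psi}
\Psi_pw(s)=\frac h{\gamma_n}\int_c\omega_s .
\end{equation}

\begin{proposition}\label{welldef}
Let $U$ be connected and admissible, and let $w\in\AM(U)$. The integral \eqref{Psi} converges absolutely and does not depend on $c$. It extends to the stem of a function in $\SH(U)$.
\end{proposition}

\begin{proof}
We use repeatedly that $|s-y|\leq|s-\bar y|$ for $s,y$ in the closed upper half plane.

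\emph{Step 1: independence of the path.} By \eqref{expL}, every branch satisfies
\begin{equation}\label{size}
|e^{-hL(s,y)}|=|Q_s(y)/Q_s(p)|^h .
\end{equation}
So the coefficients of $\omega_s$ are $O(|s-y|^{h-1})$, and the integral converges because $h>0$.

The set $\Ug$ is a surface with boundary whose interior is simply connected. Hence $\Ug\setminus\{s\}$ is simply connected if $s$ is real, and otherwise its fundamental group is generated by a small circle around $s$. Stop two access paths at a small distance $\varepsilon$ from $s$. We can prolong the first along the circle $|y-s|=\varepsilon$, with a number of turns independent of $\varepsilon$, so that it becomes homotopic to the second in $\Ug\setminus\{s\}$. By Lemma \ref{closed}, applied on the universal cover, the two integrals then agree. The circular arc contributes $O(\varepsilon^h)$, and we let $\varepsilon\to0$.

\emph{Step 2: a local formula.} Fix $s_1\in\Ug$. If $s_1\neq p$, fix an access path to $s_1$ and a point $a\neq s_1$ on its last segment, close to $s_1$. If $s_1=p$, put $a=p$. For $s\in\Ug\setminus\{p\}$ near $s_1$ we use the fixed path from $p$ to $a$, followed by the segment $y_t=a+t(s-a)$. This gives
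\begin{equation}\label{local}
\frac{\gamma_n}{h}\Psi_pw(s)=\int_p^a\omega_s
+e^{-hL(s,a)}\int_0^1(1-t)^{h-1}\rho_t^{\,h}\,\big[W(y_t)+\theta_tW(y_t)^*\big]\,dt,
\end{equation}
where
$$
\rho_t=\frac{s-\bar y_t}{s-\bar a},\qquad
\theta_t=\frac{s-y_t}{s-\bar y_t}\cdot\frac{\bar s-\bar a}{s-a}.
$$
For $t<1$ the point $\rho_t$ moves on a segment that starts at $1$ and avoids $0$, so $\rho_t^h$ is the principal power. Moreover $|\theta_t|\leq1$ and $|\rho_t-1|=t|s-a|/|s-\bar a|\leq1$. By dominated convergence $\Psi_pw$ is continuous on $\Ug\setminus\{p\}$. The case $a=p$ shows that it is bounded near $p$.

\emph{Step 3: holomorphy.} Let $s_1\in\U^+\setminus\{p\}$. For $\tau<1$ let $\psi_\tau(s)$ be the right side of \eqref{local} with $\int_0^\tau$ in place of $\int_0^1$. Then $\psi_\tau(s)=M(s,y_\tau)$, where the local primitive $M(s,y)=\int_p^y\omega_s$ is holomorphic in $s$ for fixed $y$. Since $y_\tau$ is holomorphic in $s$,
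$$
\pp_{\bar s}\psi_\tau(s)=\tau\,e^{-hL(s,y_\tau)}\frac{W(y_\tau)^*}{s-\bar y_\tau}=O\big((1-\tau)^h\big)
$$
uniformly near $s_1$, by \eqref{size} and $|s-\bar y_\tau|\geq\Im s$. As $\tau\to1$, the functions $\psi_\tau$ converge uniformly near $s_1$ to $(\gamma_n/h)\Psi_pw$. By Weyl's lemma the limit is holomorphic.

\emph{Step 4: reflection.} For real $s$ the function $L(s,y)$ is real, so $\omega_s^*=\omega_s$ and $\Psi_pw(s)\in\rr_n$. By the Schwarz reflection principle, the rule $\Psi_pw(\bar s)=\Psi_pw(s)^*$ gives a holomorphic function on $\U\setminus\{p,\bar p\}$. It is bounded near $p$ and $\bar p$, so these singularities are removable.
\end{proof}

\begin{theorem}[The inverse Fueter-Sce-Qian theorem]\label{inv}
Let $n\geq2$ and let $U$ be admissible, with base points $p$. Then
$$
\Phi_p:\SH(U)\longrightarrow\AM(U)
$$
is a topological isomorphism of right $\rr_n$-modules. On each component its inverse is $\Psi_p$.

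If the base points are real, then $f\mapsto\breve f$ maps $\SH(U)$ onto $\AM(U)$. Its kernel consists of the functions that are polynomials $\sum_{m=0}^{n-2}x^ma_m$, $a_m\in\rr_n$, on each component.
\end{theorem}

\begin{proof}
We may assume that $U$ is connected. We first show that $\Psi_p\Phi_p$ is the identity. Let $w=\Phi_p\phi$ and let $c$ be an access path to $s$. Apply Lemma \ref{log} with $K=\{x : z_x\in c\}$. For $\zeta\in C$ the function $L(\zeta,\cdot)$ given by that lemma is a continuous logarithm along $c$ that vanishes at $p$, so it agrees with the path integral along $c$. Insert \eqref{stem} into \eqref{Psi}. Fubini's theorem applies by \eqref{size}, and we get
$$
\Psi_pw(s)=\frac1{2\pi i}\int_CI(\zeta)\phi(\zeta)\,d\zeta,
$$
where
$$
I(\zeta)=h\int_ce^{h(L(\zeta,y)-L(s,y))}\Big(\frac{dy}{(s-y)(\zeta-y)}+\frac{d\bar y}{(s-\bar y)(\zeta-\bar y)}\Big).
$$
The exponential equals $1$ at $y=p$ and tends to $0$ as $y\to s$. Lemma \ref{diffres} therefore gives $I(\zeta)=(\zeta-s)^{-1}$. Since $s\in\Sigma$, we obtain $\Psi_pw(s)=\phi(s)$.

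Next we show that $\Psi_p$ is injective. Let $w\neq0$. Since $w$ is real analytic and $U$ is connected, $W$ does not vanish identically near $p$. We use \eqref{local} with $a=p$.

\medskip
{\bf CASE I: $p$ is not real.} Let $W_k$ be the first nonzero homogeneous term of the Taylor series of $W$ at $p$, of degree $k$. By \eqref{vekua2} we have $\pp_{\bar y}W=O(|y-p|^k)$, so $\pp_{\bar y}W_k=0$. Thus $W_k=(y-p)^kb$ with $b\neq0$. As $s\to p$, both $\rho_t-1$ and $\theta_t$ are $O(|s-p|)$ uniformly in $t$. Hence
$$
\frac{\gamma_n}h\Psi_pw(s)=(s-p)^kb\int_0^1(1-t)^{h-1}t^k\,dt+O(|s-p|^{k+1}),
$$
and $\Psi_pw\neq0$.

\medskip
{\bf CASE II: $p$ is real.} Near $p$ write $A=v^m\alpha(u)+O(v^{m+1})$ and $B=v^m\beta(u)+O(v^{m+1})$, with $(\alpha,\beta)\not\equiv0$. If $m\geq1$, the terms of order $v^{m-1}$ in \eqref{vekua} give $(m+n-1)\beta=0$ and $m\alpha=0$, which is impossible. So $m=0$, and on the real axis $W(u)=(u-p)^kb+O(|u-p|^{k+1})$ for some $k$ and some $b\neq0$. For real $s$ we have $\rho_t=1-t$, $\theta_t=1$ and $W(y_t)^*=W(y_t)$. Hence
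$$
\frac{\gamma_n}h\Psi_pw(s)=2(s-p)^kb\int_0^1(1-t)^{2h-1}t^k\,dt+O(|s-p|^{k+1}),
$$
and again $\Psi_pw\neq0$.

\medskip
Now $\Psi_p(\Phi_p\Psi_pw)=\Psi_pw$ implies $\Phi_p\Psi_pw=w$. So $\Phi_p$ is bijective, and its inverse is continuous by the open mapping theorem.

Finally let $p$ be real. Every $f\in\SH(U)$ is uniquely the sum of a polynomial of degree at most $n-2$ and a function $(s-p)^{n-1}\phi(s)$ with $\phi\in\SH(U)$. By Proposition \ref{qian}(b) we have $\breve f=\Phi_p\phi$, which proves the last two assertions.
\end{proof}

\subsection{Necessity of the assumptions for $n$ even}
For $n$ odd, Step (B) is defined on every axially symmetric open set and needs no base point. Both facts fail for $n$ even.

\begin{theorem}\label{sharp}
Let $n$ be even and let $U$ be a connected axially symmetric open set.
\begin{enumerate}[(a)]
\item Suppose that $U$ is not admissible. Let $U_0\subset U$ be any connected admissible set, with base point $p$. Then there is $\phi\in\mathcal N(U)$ such that $\Phi_p(\phi|_{U_0})$ has no real analytic extension to $U$.
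\item Suppose that $U\cap\rr=\emptyset$ and let $x\in U$. There is no continuous linear map $\mathcal N(U)\to\rr_n$ that sends every monomial to the value at $x$ of its image in Proposition \ref{qian}(b).
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Some Jordan curve in $\U^+$ encloses a point $\zeta\notin\U$, and $\Im\zeta>0$. Write $(\zeta-s)^{-1}=\phi_1(s)+i\phi_2(s)$ with $\phi_1,\phi_2\in\mathcal N(U)$. By \eqref{ext},
$$
\Phi_p\phi_1+i\Phi_p\phi_2=\F_p(\zeta,\cdot)\quad\text{on }U_0 .
$$
Suppose that both terms extend analytically to $U$. Then so does the scalar function $e^{hL(\zeta,x)}=\gamma_n^{-1}(\zeta-x)\F_p(\zeta,x)$, and the square of the extension is $(Q_\zeta(p)/Q_\zeta(x))^{n-1}$. Along the Jordan curve, viewed in $\rr+e_1\rr$, this function has the odd winding number $\pm(n-1)$. So it has no continuous square root, a contradiction.

(b) By the Hahn-Banach theorem, the complexification of such a map is given by a $\cc_n$-valued measure $\mu$ on a compact set $X\subset\U$. For large $|s|$ we have $\int(s-y)^{-1}d\mu(y)=\gamma_n\sum_kP^{(k)}(x)s^{-n-k}$. Multiplying by $\gamma_n^{-1}(s-x)$, we find that $Q_s(x)^{1-n}$ has a holomorphic square root on the unbounded component of $\cc\setminus X$. Since $X\cap\rr=\emptyset$, this component contains the boundary of a large upper half disc. That curve encloses $z_x$ and not $\bar z_x$, so the winding number is again odd.
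\end{proof}

\section{\bf The $\F$-functional calculus for $n$ even}\label{Calculus}

The results of this section hold for every $n\geq2$. Let $U$ be an admissible set containing $\sigma_S(T)$, with base points $p$. Take $\Sigma$ and $L$ from Lemma \ref{log} with $K=\sigma_S(T)$, and let $C$ surround $\Sigma$. By Theorem \ref{hol}, the operator $L(s,T)$ is defined and holomorphic for $s\notin\Sigma$.

\begin{definition}[The $\F$-resolvent operator and the $\F$-functional calculus]
For $s\notin\Sigma$ and $\phi\in\SH(U)$ we define
$$
\F_p(s,T)=\gamma_n(s-\overline T)Q_s(T)^{-1}e^{hL(s,T)},\qquad
\phi_\F(T)=\frac1{2\pi i}\int_C\F_p(s,T)\phi(s)\,ds .
$$
For real base points, $\F_n(s,T)$ denotes the value at $T$ of $\F_n(s,\cdot)$, and
\begin{equation}\label{classical}
\breve f(T)=\frac1{2\pi i}\int_C\F_n(s,T)f(s)\,ds,\qquad f\in\SH(U).
\end{equation}
\end{definition}

For $n$ odd, \eqref{classical} is the calculus of \cite{CSS}. For $n$ even, $\F_n(s,T)$ is a branch of $\gamma_n(s-\overline T)Q_s(T)^{-(n+1)/2}$. On the unbounded component of $\cc\setminus\Sigma$ it is the analytic continuation of
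$$
\gamma_n\sum_{k=0}^\infty P^{(k)}(T)s^{-n-k}.
$$

We recall that the monogenic resolvent operator of a commuting tuple with real spectra is
$$
G_\xi(T)=\frac1{|S^n|}\,(\bar\xi-\overline T)\Big(\sum_{j=0}^n(\xi_j-T_j)^2\Big)^{-(n+1)/2},\qquad\xi\in\rr^{n+1}\setminus\Sp(T),
$$
see \cite{MP,Jef}, where $T_0=0$. Here $|S^n|$ is the area of the unit sphere, and the power is the principal power of an operator with positive spectrum. Thus $G_\xi(T)$ is the value at $T$ of the monogenic Cauchy kernel $G_\xi(x)$.

\begin{theorem}[Well-posedness and agreement with the monogenic functional calculus]\label{calc}
Let $\phi\in\SH(U)$ and $w=\Phi_p\phi$. Let $\Omega$ be a bounded smooth open set with $\Sp(T)\subset\Omega$ and $\overline\Omega\subset U$, with outer normal $\mathbf n$ and surface measure $\mu$. Then
\begin{equation}\label{agree}
\phi_\F(T)=w(T)=\int_{\pp\Omega}G_\xi(T)\,\mathbf n(\xi)\,w(\xi)\,d\mu(\xi).
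\end{equation}
In particular $\phi_\F(T)$ depends only on the germ of $w$ at $\sigma_S(T)$. The same holds for \eqref{classical}, with $w=\breve f$. Conversely, for every $w\in\AM(U)$,
\begin{equation}\label{all}
w(T)=\frac1{2\pi i}\int_C\F_p(s,T)\,\Psi_pw(s)\,ds .
\end{equation}
If $\cc\setminus Z(T)$ is connected, then \eqref{all} applies, with a suitable $U$, to every function that is axially monogenic near $\sigma_S(T)$.
\end{theorem}

\begin{proof}
By Lemma \ref{log}(b) and compactness, for $s\in C$ the kernels $\F_p(s,\cdot)$ are holomorphic on one complex neighbourhood of $\Sp(T)$. So evaluation at $T$ commutes with the integral in Definition \ref{defPhi}, which gives the first equality in \eqref{agree}. The same argument applies to Definition \ref{defreal}. It also applies to the monogenic Cauchy formula $w(x)=\int_{\pp\Omega}G_\xi(x)\mathbf n(\xi)w(\xi)\,d\mu(\xi)$, see \cite{BDS}, which gives the second equality. Formula \eqref{all} follows from Theorem \ref{inv}, and the last assertion from Lemma \ref{nbhd}.
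\end{proof}

The set $\cc\setminus Z(T)$ is connected for every vector operator ($T_0=0$) and whenever $V$ has finite dimension.

\begin{remark}
In a bounded component of $\cc\setminus Z(T)$ an $\F$-resolvent operator need not exist. Let $V$ be the space of real continuous functions on the circle. Let $T_0$ and $T_1$ be multiplication by $\frac12\cos\theta$ and $1+\frac12\sin\theta$, and let the other components vanish. Then $\mathcal A$ consists of the continuous multipliers. For $|s-i|<\frac12$ the multiplier $Q_s(T)$ has winding number one. So for $n$ even $Q_s(T)^{n+1}$ has no square root in $\mathcal A$.
\end{remark}

\section{\bf The $\F$-resolvent equation and the product rule for $n$ even}\label{Product}

In this section $n$ is even and $U$, $p$, $\Sigma$, $C$ are as in Section \ref{Calculus}.

\subsection{The fine structure}
For integers $k\geq0$ we introduce the kernels
$$
\mathcal R_k(s,x)=S^{-1}(s,x)Q_s(x)^ke^{hL(s,x)},\qquad
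\mathcal H_k(s,x)=Q_s(x)^{k-1}e^{hL(s,x)} .
$$
As in Definition \ref{defPhi}, for $\phi\in\SH(U)$ we set
\begin{equation}\label{fine}
\phi^{[k]}(x)=\frac{\gamma_n}{c_k}\,\frac1{2\pi i}\int_C\mathcal R_k(s,x)\phi(s)\,ds .
\end{equation}
Then $\phi^{[0]}=\Phi_p\phi$. The next result shows that $\phi^{[k]}$ corresponds to the power $h-k$ of $-\Delta$.

\begin{proposition}\label{ladder}
For $k\geq1$ we have $-\Delta\phi^{[k]}=\phi^{[k-1]}$ and
\begin{equation}\label{Dfine}
D\phi^{[k]}(x)=-\frac{2k\gamma_n}{c_k}\,\frac1{2\pi i}\int_C\mathcal H_k(s,x)\phi(s)\,ds .
\end{equation}
Formulas \eqref{fine} and \eqref{Dfine} remain true with $T$ in place of $x$.
\end{proposition}

\begin{proof}
Lemma \ref{deriv} with $\nu=h+1-k$ gives $D\mathcal R_k=-2k\mathcal H_k$ and $\overline D\mathcal H_k=2(h+1-k)\mathcal R_{k-1}$. By \eqref{ck}, $-\Delta\mathcal R_k=(c_k/c_{k-1})\mathcal R_{k-1}$. We differentiate under the integral sign, and then evaluate at $T$ as in Theorem \ref{calc}.
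\end{proof}

It follows that $D\Delta^k\phi^{[k]}=0$. So $\phi^{[k]}$ is holomorphic Cliffordian, $D\phi^{[k]}$ is polyharmonic and $\overline D^k\phi^{[k]}$ is polyanalytic. These are the even-dimensional counterparts of the classes studied in \cite{CDP}.

\subsection{The resolvent equation}
We now run the telescoping of \cite{CDS} for $N$ steps.

\begin{lemma}[The $\F$-resolvent equation for $n$ even]\label{res}
For distinct $s,\zeta\notin\Sigma$ and $N\geq1$ we have
\begin{equation}\label{reseq}
\begin{split}
&\frac{\F_p(s,T)-\gamma_nQ_\zeta(T)^{-N}\mathcal R_N(s,T)}{\zeta-s}\\
&\qquad=\gamma_n\sum_{k=0}^{N-1}\Big[S^{-1}(\zeta,T)Q_\zeta(T)^{-k}\mathcal R_k(s,T)+Q_\zeta(T)^{-k-1}\mathcal H_{k+1}(s,T)\Big].
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
All the operators involved commute, and we omit $T$. The $S$-resolvent equation and the identity $S^{-1}(s)Q_s=s-\overline T$ give
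$$
S^{-1}(s)-S^{-1}(\zeta)=(\zeta-s)S^{-1}(\zeta)S^{-1}(s),\qquad
S^{-1}(\zeta)Q_\zeta-S^{-1}(s)Q_s=\zeta-s .
$$
Multiply the first equation by $Q_\zeta^{-k}Q_s^ke^{hL(s)}$ and the second by $Q_\zeta^{-k-1}Q_s^ke^{hL(s)}$, and add. On the left the terms with $S^{-1}(\zeta)$ cancel, so
$$
Q_\zeta^{-k}\mathcal R_k(s)-Q_\zeta^{-k-1}\mathcal R_{k+1}(s)
=(\zeta-s)\big[S^{-1}(\zeta)Q_\zeta^{-k}\mathcal R_k(s)+Q_\zeta^{-k-1}\mathcal H_{k+1}(s)\big].
$$
Sum over $k$ and recall that $\F_p=\gamma_n\mathcal R_0$.
\end{proof}

\begin{theorem}[The product rule for $n$ even]\label{prod}
Let $g\in\mathcal N(U)$, $\phi\in\SH(U)$ and $g_k=(-\Delta)^kg$. Let $C'$ surround $\Sigma\cup C$. For every $N\geq1$,
\begin{equation}\label{prodrule}
(g\phi)_\F(T)=\sum_{k=0}^{N-1}\Big[g_k(T)\,\phi^{[k]}(T)+(Dg_k)(T)\,(D\phi^{[k+1]})(T)\Big]+\mathcal E_N,
\end{equation}
where
$$
\mathcal E_N=\frac{\gamma_n}{(2\pi i)^2}\int_C\int_{C'}\frac{g(\zeta)}{\zeta-s}\,Q_\zeta(T)^{-N}\mathcal R_N(s,T)\phi(s)\,d\zeta\,ds .
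$$
If $g$ is a polynomial of degree less than $2N$, then $\mathcal E_N=0$. If $U\subset\{|x|<r\}$ and $g$ extends to an intrinsic function on $\{|x|<R\}$ with $R>3r$, then $\|\mathcal E_N\|\to0$ geometrically.
\end{theorem}

\begin{proof}
Multiply \eqref{reseq} by $g(\zeta)$ on the left and by $\phi(s)$ on the right. Integrate over $\zeta\in C'$ and $s\in C$, and divide by $(2\pi i)^2$. By Cauchy's formula the left side becomes $(g\phi)_\F(T)-\mathcal E_N$. On the right the integrals separate. By \eqref{cauchy} and Lemma \ref{deriv},
\begin{align*}
\frac1{2\pi i}\int_{C'}g(\zeta)S^{-1}(\zeta,T)Q_\zeta(T)^{-k}d\zeta&=\frac{g_k(T)}{c_k},\\
\frac1{2\pi i}\int_{C'}g(\zeta)Q_\zeta(T)^{-k-1}d\zeta&=-\frac{(Dg_k)(T)}{2(h-k)c_k}.
\end{align*}
By Proposition \ref{ladder}, the corresponding integrals in $s$, including the factor $\gamma_n$, are
$$
c_k\,\phi^{[k]}(T)\qquad\text{and}\qquad-\frac{c_{k+1}}{2(k+1)}(D\phi^{[k+1]})(T).
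$$
The constants cancel by \eqref{ck}, and \eqref{prodrule} follows.

If $g$ is a polynomial of degree less than $2N$, the integrand of $\mathcal E_N$ is holomorphic in $\zeta$ outside $\Sigma\cup C$ and is $O(|\zeta|^{-2})$. So $\mathcal E_N=0$. In the last case we replace $C'$ by a circle $|\zeta|=R'$ with $3r<R'<R$. For $s\in C$ and $x\in\Sp(T)$ we have
$$
|Q_s(x)|\leq4r^2<(R'-r)^2\leq|Q_\zeta(x)| .
$$
Hence $|Q_s/Q_\zeta|\leq\vartheta<1$ on a complex neighbourhood of $\Sp(T)$, uniformly in $s$ and $\zeta$. Theorem \ref{hol} gives $\|Q_s(T)^NQ_\zeta(T)^{-N}\|=O(\vartheta^N)$.
\end{proof}

For example, let $n=2$, $p=0$, $g(x)=x$ and $\phi=1$. Then $Dg=-1$ and $D\phi^{[1]}=-\gamma_2x_0$. So \eqref{prodrule} with $N=1$ gives $\gamma_2(T+T_0)=\gamma_2P^{(1)}(T)$, as Proposition \ref{qian} requires.

For $n$ odd the product rule is a finite sum \cite{CDP}. For $n$ even no rule of this kind exists, even for scalar operators.

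\begin{proposition}[There is no finite product rule]
Let $n$ be even, let $U$ be connected and admissible, and let $x\in U$ be nonreal with $z_x\neq p$. There is no finite family of linear maps $\alpha_j,\beta_j:\rr[s]\to\rr_n$ such that $\Phi_p(g\phi)(x)=\sum_j\alpha_j(g)\beta_j(\phi)$ for all $g,\phi\in\rr[s]$.
\end{proposition}

\begin{proof}
Put $m_k=\Phi_p(s^k)(x)$, so that $\F_p(s,x)=\sum_km_ks^{-k-1}$ for large $|s|$. Such a family would make each real component of the Hankel matrix $(m_{j+k})$ of finite rank. By Kronecker's theorem $\F_p(s,x)$ would be rational in $s$, and so would $e^{hL(s,x)}$. But the square of this function is $(Q_s(p)/Q_s(x))^{n-1}$, which has a pole of odd order at $z_x$.
\end{proof}

\section{\bf The Riesz projectors for the $\F$-functional calculus for $n$ even}\label{Riesz}

As in \cite{CDS}, we compute the moments of the $\F$-resolvent operator around a part of the spectrum by transferring a scalar identity to $T$.

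\begin{lemma}\label{moments}
Let $U\supset\sigma_S(T)$ be admissible and let $G$ be a union of components of $U$. Let $C_G$ be the corresponding part of $C$, and let $\mathbf 1_G$ be the indicator function of $G$. Then
$$
\frac1{2\pi i}\int_{C_G}\F_p(s,T)\,ds=\gamma_n\mathbf 1_G(T).
$$
If the base points are real, then
$$
\frac1{2\pi i}\int_{C_G}\F_n(s,T)s^m\,ds=
\begin{cases}0,&0\leq m\leq n-2,\\ \gamma_n\mathbf 1_G(T),&m=n-1.\end{cases}
$$
\end{lemma}

\begin{proof}
Let $x\in U'\cap U_j$. The kernels are holomorphic in $s$ outside $\Sigma\cap\U_j$. If $U_j\not\subset G$, the integrals with $x$ in place of $T$ vanish by Cauchy's theorem. If $U_j\subset G$, they are the coefficients of $s^{-1}$ at infinity. We have $\F_p(s,x)=\gamma_ns^{-1}+O(|s|^{-2})$ and $\F_n(s,x)=\gamma_ns^{-n}+O(|s|^{-n-1})$. This proves the formulas on $U'$, and we evaluate them at $T$.
\end{proof}

\begin{theorem}[The Riesz projectors]
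Let $n\geq2$ and suppose that $\cc\setminus Z(T)$ is connected. Let $\sigma_S(T)=\sigma_1\cup\sigma_2$, where $\sigma_1$ and $\sigma_2$ are disjoint compact sets. Then there are disjoint admissible sets $G_1\supset\sigma_1$ and $G_2\supset\sigma_2$. For any such sets and any base points of $U=G_1\cup G_2$, the operator
$$
\check P=\frac1{2\pi i\,\gamma_n}\int_{C_{G_1}}\F_p(s,T)\,ds
$$
is a projector that commutes with $T$. It is the Riesz projector of the $S$-functional calculus associated with $\sigma_1$.

If $T_0=0$, the assumption on $Z(T)$ always holds, and $G_1$, $G_2$ can be chosen with real base points. For real base points,
$$
\check P=\frac1{2\pi i\,\gamma_n}\int_{C_{G_1}}\F_n(s,T)\,s^{n-1}\,ds .
$$
\end{theorem}

\begin{proof}
The sets $[x]$ are connected, so $\sigma_1$ and $\sigma_2$ are axially symmetric. Take disjoint axially symmetric neighbourhoods of them and apply Lemma \ref{nbhd} to their union. This gives $G_1$ and $G_2$. By Lemma \ref{moments} we have $\check P=\mathbf 1_{G_1}(T)$, which is idempotent and commutes with $T$ by Theorem \ref{hol}. By \eqref{cauchy} it equals $\frac1{2\pi i}\int_{C_{G_1}}S^{-1}(s,T)\,ds$.

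If $T_0=0$, then $Z(T)$ is a compact subset of a line, so its complement is connected. The sets $R_j=\{|x| : x\in\sigma_j\}$ are then compact and disjoint. For small $\delta$ the sets $G_j=\{x : \operatorname{dist}(|x|,R_j)<\delta\}$ are disjoint, and their components are balls or shells centred at the origin. These are admissible and meet the real axis. The last formula follows from Lemma \ref{moments}.
\end{proof}

The last formula is the one proved in \cite{CDS} for vector operators and $n$ odd.

\section{\bf Appendix}

Here we prove the two topological facts used above.

\begin{proof}[Proof of Lemma \ref{log}]
Only finitely many components of $U$ meet $K$, so we may assume that $U$ is connected. For a compact connected set $X\subset\Ug$, let $\widehat X$ be the union of $X$ and the bounded components of $\cc\setminus X$. We claim that $\widehat X\subset\Ug$.

Let $a$ lie in a bounded component of $\cc\setminus X$. Then $\Im a>0$, since otherwise a vertical ray would join $a$ to infinity outside $X$. For small $\varepsilon>0$ the set $X+i\varepsilon$ is contained in $\U^+$, and $a$ lies in a bounded component of its complement. Since $\U^+$ is simply connected, $a\in\U^+$. This proves the claim.

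For a closed polygon $c$ in $X$ we have
$$
L_c(s)=2\pi i\,\big(\operatorname{ind}_c(\bar s)-\operatorname{ind}_c(s)\big),
$$
which vanishes when $s,\bar s\notin\widehat X$. Taking for $X$ the union of two polygons with the same endpoints proves the last assertion of the lemma.

Now cover $\{z_x : x\in K\}\cup\{p\}$ by the interiors, relative to the closed upper half plane, of finitely many closed discs or half discs in $\Ug$. Let $U'$ be the set of $x$ such that $z_x$ lies in one of these interiors. Join the discs by finitely many polygons in $\Ug$ to obtain a compact, polygonally connected set $X$. Let $\Sigma$ be the union of $\widehat X$ and its conjugate. For $s\notin\Sigma$ define $L(s,x)=L_c(s)$, where $c$ is any polygon in $X$ from $p$ to $z_x$. By the above this does not depend on $c$, so (a) holds and $L$ is continuous. By \eqref{expL}, $L$ is a continuous logarithm of a rational function of $(s,x_0,\dots,x_n)$ that has no zeros or poles on $(\cc\setminus\Sigma)\times U'$. This gives (b).
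\end{proof}

\begin{lemma}\label{nbhd}
If $\cc\setminus Z(T)$ is connected, then every axially symmetric open set $U\supset\sigma_S(T)$ contains an admissible neighbourhood of $\sigma_S(T)$.
\end{lemma}

\begin{proof}
The compact set $Z(T)$ is polynomially convex. So there are polynomials $q_1,\dots,q_m$ such that $O=\{s : |q_1(s)|<1,\dots,|q_m(s)|<1\}$ satisfies $Z(T)\subset O\subset\U$. By the maximum principle, $O\cap\{\Im s>0\}$ contains the interior of each of its Jordan curves. Hence its components are simply connected, and $\{x : z_x\in O\}$ is the required set.
\end{proof}

\end{document}
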